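\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\lrad}{\lambda^{\mathrm{rad}}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Exact multiplicity for a Neumann problem]{Exact multiplicity of radial
positive solutions of a semilinear Neumann problem in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive radial solutions of $-\Delta u+\lambda u=u^{p-1}$ in a ball
of $\IR^N$ with Neumann boundary conditions. For subcritical $p$, Bonheure,
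Grumiau and Troestler found at least $2n$ non constant solutions, where $n$ is
the number of positive radial eigenvalues below $\lambda(p-2)$. We prove that
there are at most $2n+C(N,p)$. We determine the exact number in the disc for all
large $n$, and in dimensions $N\le6$ up to the first radial bifurcation. In these
dimensions the branch of decreasing solutions turns exactly once. This fails in
every dimension $N\ge7$, where the critical problem has infinitely many
decreasing solutions for a whole interval of radii. In all dimensions, beyond the
first radial bifurcation, there is exactly one decreasing solution if $p$ is
subcritical and none otherwise.
\end{abstract}

\keywords{Neumann boundary conditions, exact multiplicity, bifurcation, turning
points, time maps, critical exponent}

\maketitle
\tableofcontents

\section{Introduction}

This paper is devoted to the radial solutions of
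\begin{equation*}
\tag{$\mathcal P_{\lambda,p}$}\label{P}
\left\{\begin{aligned}
-\Delta u+\lambda u&=u^{p-1},&&\text{in }B_R,\\
u&>0,&&\text{in }B_R,\\
\partial_\nu u&=0,&&\text{on }\partial B_R,
\end{aligned}\right.
\end{equation*}
where $B_R\subset\IR^N$ is the ball of radius $R$, $N\ge2$, $\lambda>0$ and $p>2$.
The problem describes steady states of a chemotaxis model \cite{LNT}. We write
$2^*=2N/(N-2)$, with $2^*=+\infty$ if $N=2$, and we denote by
$0=\lrad_1<\lrad_2<\cdots$ the radial Neumann eigenvalues of $-\Delta$ in $B_R$.
A radial solution is \emph{of type} $i_+$ (resp.\ $i_-$) if it starts above
(resp.\ below) the constant solution and crosses it $i-1$ times. The solutions of
type $2_+$ are thus the decreasing ones. Degeneracy always refers to radial
perturbations, and $\Num$ stands for the number of non constant radial solutions.

Bonheure, Grumiau and Troestler \cite[Theorem~1.1]{BGT} showed that
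$\Num\ge n$ if $\lambda(p-2)>\lrad_{n+1}$, and that $\Num\ge2n$ if in addition
$p<2^*$. For $N\ge3$, they proved that the latter bound persists slightly below
$\lrad_{n+1}$. Lower bounds of this kind are also known for general
nonlinearities and for quasilinear operators \cite{MCL,BCN1,BCN2}. Upper bounds
require a control of the turning points of the bifurcating branches. For $p<2^*$,
the branch of decreasing solutions is known to turn at least once and to be non
degenerate in very large balls, see \cite{MY} and the introduction of
\cite{Miy}. Its full shape was predicted from numerical computations in
\cite[Conjecture~6.2\,(c)]{BGT}.

For $p=2^*$, Adimurthi and Yadava \cite{AY91} found a decreasing solution
whenever $N\in\{4,5,6\}$ and $\lambda(p-2)<\lrad_2$, and the radial blow-up
with bounded energy as $p\to2^*$ was studied by Bonheure, Casteras and
Premoselli \cite{BCP}. For $p>2^*$, Miyamoto \cite{Miy} proved that large balls
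carry no decreasing solution and that, below the Joseph--Lundgren exponent,
$\Num$ is infinite for a discrete set of radii.

Our first result says that the bound $2n$ is optimal up to an additive constant,
and replaces it by an exact count in two regimes.

\begin{Thm}\label{thm:count}
Assume $N\ge2$ and $2<p<2^*$, and let $n\ge0$ be defined by
\[\lrad_{n+1}<\lambda(p-2)\le\lrad_{n+2}.\]
\begin{enumerate}[(i)]
\item There is $C=C(N,p)$ such that $2n\le\Num\le2n+C$. For $2\le i\le n-C$,
there is exactly one solution of each of the types $i_+$ and $i_-$, and both are
non degenerate.
\item Suppose that $N=2$ and $n$ exceeds some $n_0(p)$, or that $N\le6$ and
$n=0$. Then there is $\mu=\mu(N,p,R,n)\in(\lrad_{n+1},\lrad_{n+2})$ such that
\[
\Num=\begin{cases}
2n&\text{if }\lambda(p-2)<\mu,\\
2n+1&\text{if }\lambda(p-2)=\mu\text{ or }\lambda(p-2)=\lrad_{n+2},\\
2n+2&\text{if }\mu<\lambda(p-2)<\lrad_{n+2}.
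\end{cases}
\]
\end{enumerate}
\end{Thm}

On the way, we remove the assumption $N\ge3$ from \cite[Theorem~1.1\,(iii)]{BGT}
for every $n$, see Remark~\ref{rem:disc}. For the first branch, we can also
follow the dependence on $p$.

\begin{Thm}\label{thm:first}
Fix $N\ge2$, $\lambda>0$ and $R>0$, and set $p_2:=2+\lrad_2/\lambda$.
\begin{enumerate}[(i)]
\item Let $p\ge p_2$. If $p<2^*$, then \eqref{P} has exactly one decreasing
solution, which is non degenerate. If $p\ge2^*$, it has none.
\item Let $N\le6$ and $p_2<2^*$. There is $\bar p\in(2,p_2)$ such that $\Num=0$
for $p<\bar p$, $\Num=1$ for $p\in\{\bar p,p_2\}$, and $\Num=2$ for
$\bar p<p<p_2$. These solutions are decreasing, and only the one at $\bar p$ is
degenerate.
\item Let $3\le N\le6$ and $p=2^*\le p_2$. Then $\Num\le1$.
\end{enumerate}
\end{Thm}

Assertion (ii) proves the multiplicity statement in
\cite[Conjecture~6.2\,(c)]{BGT}, and (iii) shows that the decreasing solution of
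\cite{AY91} is unique. The restriction on the dimension is sharp.

\begin{Thm}\label{thm:seven}
Assume $N\ge7$. There is a nonempty open interval such that, whenever
$R\sqrt\lambda$ belongs to it, we have $\lambda(2^*-2)<\lrad_2$ and
\begin{enumerate}[(i)]
\item for $p=2^*$, \eqref{P} has infinitely many decreasing solutions;
\item the number of decreasing solutions tends to infinity as $p\to2^*$.
\end{enumerate}
\end{Thm}

Hence the exact count for $n=0$ holds for all subcritical exponents if and only
if $N\le6$. We do not obtain the exact value of $\Num$ for the remaining $n$, see
Section~\ref{sec:open}.

As in the work of Korman, Li and Ouyang \cite{KLO} on Dirichlet problems, we show
that all turning points of the first branch turn in the same direction. The key
point is that the equation becomes a quadratic system in suitable variables. The
slope of the curve of solutions in these variables obeys a Riccati equation, and
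the curve is convex as long as this slope stays between two explicit values.

Section~\ref{sec:time} introduces the time maps and the identities used
throughout. In Section~\ref{sec:bif}, we study the bifurcation points and the
first branch, and we prove Theorem~\ref{thm:first}. Section~\ref{sec:small} deals
with large balls and completes the proof of Theorem~\ref{thm:count}.
Theorem~\ref{thm:seven} is proved in Section~\ref{sec:crit}.

\section{Time maps and a priori estimates}\label{sec:time}

Replacing $R$ by $R\sqrt\lambda$, we assume from now on that $\lambda=1$. We set
\[
q:=p-1,\qquad f(u):=u^q-u,\qquad F(u):=\int_1^uf,\qquad \tau:=\frac{N-1}r,
\]
and $\bar u:=(p/2)^{1/(p-2)}$, so that $F(\bar u)=F(0)$. Let $u(r,\gamma)$ be the
solution of
\begin{equation}\label{ode}
u''+\tau u'+f(u)=0
\end{equation}
with $u(0)=\gamma>0$ and $u'(0)=0$. As long as it is positive, it is analytic in
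$(r,\gamma,q)$ and even in $r$. The energy $E:=\frac12u'^2+F(u)$ satisfies
$E'=-\tau u'^2$. A dot denotes the derivative with respect to $\gamma$. Thus
$w=\dot u$ solves
\[Lw:=w''+\tau w'+f'(u)w=0,\qquad w(0)=1,\quad w'(0)=0.\]
Let $\varphi$ be this function for $\gamma=1$. Then $\varphi'$ is a negative
multiple of $r^{1-N/2}J_{N/2}(\sqrt{q-1}\,r)$. We call $0=R_0<R_1<\cdots$ its
zeros, so that $p-2-\lrad_{j+1}$ has the sign of $R-R_j$. By McMahon's expansion
\cite[10.21.19]{DLMF},
\begin{equation}\label{mcmahon}
R_{j+1}-R_j=\ell_0+O(j^{-2}),\qquad \ell_0:=\pi/\sqrt{q-1}.
\end{equation}
The following facts are classical.

\begin{Lem}\label{lem:time}
There is $\gamma^*\in(1,+\infty]$, finite if and only if $p<2^*$, with the
following properties.
\begin{enumerate}[(i)]
\item For $\gamma\in(0,\gamma^*)\setminus\{1\}$, $u$ is positive and its critical
points form a sequence $0<T_1(\gamma)<T_2(\gamma)<\cdots\to\infty$. They are
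alternately non degenerate maxima above $1$ and minima below $1$, and $u<\bar u$
on $[T_1,\infty)$.
\item Each $T_j$ extends analytically to $(0,\gamma^*)$, with $T_j(1)=R_j$. The
solutions of \eqref{P} of type $(j+1)_\pm$ correspond to the roots of
$T_j(\gamma)=R$ with $\pm(\gamma-1)>0$. They are degenerate exactly when
$\dot T_j=0$.
\item If $p<2^*$, then $T_1\to\infty$ and $F(u(T_1))\to F(0)$ as $\gamma\to0$ and
as $\gamma\to\gamma^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $u'(a)=0$ and $0<u(a)<1$, then $E\le F(u(a))<F(0)$ for $r\ge a$. Hence $u$
stays in a compact subset of $(0,\bar u)$, and it oscillates around $1$ by
Sturm's theorem. This settles the case $\gamma<1$. For $\gamma>1$, the function
$u$ decreases until it reaches a positive minimum, or it decreases until it
crosses $0$, or it decreases to $0$ at infinity. The first two conditions are
open, and the first holds for $\gamma<\bar u$. If $p\ge2^*$, Pohozaev's identity
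excludes the last two. If $p<2^*$, the second occurs because the Dirichlet
problem in a ball is solvable, and the third occurs for exactly one value
$\gamma^*$ by the uniqueness of the ground state \cite{Kwong}. By connectedness,
the first case holds exactly on $(1,\gamma^*)$, which gives (i).

The function $u'/(r(\gamma-1))$ is analytic, does not vanish at $r=0$ and has
simple zeros. Together with
\begin{equation}\label{Tdot}
\dot T_j=w'(T_j)/f(u(T_j)),
\end{equation}
this gives (ii). If $p<2^*$, then $u$ and $u'$ are bounded uniformly in
$\gamma<\gamma^*$, so that
\begin{equation}\label{loss}
E(a)-E(b)\le C/a\qquad\text{whenever $u$ is monotone on $[a,b]$.}
\end{equation}
As $\gamma\to0$ or $\gamma\to\gamma^*$, $u$ converges locally in $C^2$ to $0$ or
to the ground state, whence $T_1\to\infty$. Both limits have $E\ge F(0)$, while
$E(T_1)<F(0)$. Assertion (iii) follows from \eqref{loss} with $a$ large.
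\end{proof}

Set $y:=u'/u$ and $m:=q/3$. To any solution $w$ of $Lw=0$ we associate
\begin{gather*}
A:=r^{N-1}\bigl(f'(u)u'w-f(u)w'\bigr),\qquad B:=r^{N-1}(u'w-uw'),\\
S:=u^{-2m}(A-my^2B).
\end{gather*}
Since $Lu=(q-1)u^q$ and $L(f(u))=f''(u)u'^2$, we have
\begin{equation}\label{AB}
B'=(q-1)r^{N-1}u^qw,\qquad A'=qy^2B',\qquad A=yB'+\frac{f(u)}uB.
\end{equation}
With $y'=-\tau y-y^2-f(u)/u$, these relations give
\begin{align}
(u^{-q}A)'&=-q\,u^{-q-1}f(u)\,yB,\label{uA}\\
S'&=2m\,u^{-2m}y^2\bigl(\tau+(1+m)y\bigr)B.\label{S}
\end{align}
For $w=\dot u$, formula \eqref{Tdot} becomes
\begin{equation}\label{AT}
A(T_j)=-T_j^{N-1}f(u(T_j))^2\,\dot T_j.
\end{equation}
The identities \eqref{AB}--\eqref{AT} are also valid for $N=1$. By the
\emph{angle} of a function $w$ we mean a continuous $\theta$ such that $(w,w')$
is a positive multiple of $(\sin\theta,\cos\theta)$. It crosses the multiples of
$\pi$ only upwards.

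\begin{Def}
A \emph{lap} is an interval $[a,b]$, $a\ge0$, between two consecutive critical
points of $u$. It is \emph{good} if the solution of $Lw=0$ with $w(a)=1$ and
$w'(a)=0$ satisfies $B>0$ on $(a,b]$.
\end{Def}

\begin{Lem}\label{lem:lap}
Let $[a,b]$ be a lap.
\begin{enumerate}[(i)]
\item If $u$ increases on $[a,b]$, the lap is good. This also holds for $N=1$.
\item If $u$ increases on $[a,b]$, then $b>R_1$.
\item If the lap is good and $Lw=0$, $w(a)>0$, $w'(a)\ge0$, then $w(b)<0$ and
$w'(b)<0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We have $S(a)=B(a)=0$, and $B>0$ just after $a$. At a first zero of $B$ in
$(a,b]$, \eqref{S} would give $S>0$, whereas \eqref{AB} gives $S=u^{-2m}yB'\le0$.

(ii) The function $\psi:=u^{-m}u'$ is positive in $(a,b)$ and satisfies
\[\psi''+\tau\psi'+\tau'\psi+(q-1)\psi=my\bigl(2\tau+(1+m)y\bigr)\psi>0.\]
The left-hand side vanishes when $\psi$ is replaced by $\varphi'$. By Sturm's
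theorem, $\varphi'$ has a zero in $(a,b)$.

(iii) If $w'(a)=0$, then $w/u$ decreases and $w'(b)<0$. So $w$ has at most one
zero, and its angle, which starts at $\pi/2$, ends below $3\pi/2$. The same is
then true for any initial angle in $(0,\pi/2]$. Since $L(u')=(N-1)u'/r^2$,
Sturm's theorem gives a zero of $w$ in $(a,b)$, so the final angle exceeds $\pi$.
\end{proof}

\section{Bifurcation analysis}\label{sec:bif}

Throughout this section, $w=\dot u$.

\subsection{Direction of the bifurcations}

\begin{Prop}\label{prop:trans}
For all $N\ge2$ and $j\ge1$, we have $\dot T_j(1)<0$. Moreover, $\dot T_j(1)$ has
a negative limit as $j\to\infty$.
\end{Prop}

\begin{proof}
Integrate \eqref{S} over $(0,T_j)$, use \eqref{AT}, divide by $(\gamma-1)^2$ and
let $\gamma\to1$. Since $y/(\gamma-1)\to\varphi'$ and $B\to-r^{N-1}\varphi'$, we
get
\begin{align*}
(q-1)^2R_j^{N-1}\varphi(R_j)^2\,\dot T_j(1)
&=2m(N-1)\int_0^{R_j}r^{N-2}\varphi'^3\intd r\\
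&=-c\int_0^{\sqrt{q-1}R_j}t^{1-\nu}J_\nu^3(t)\intd t,
\end{align*}
where $\nu=N/2$ and $c>0$ does not depend on $j$. By \cite[Lemma~3.2]{BGT},
$\int_0^xt^\alpha J_\nu^3>0$ for all $x>0$ if $\nu>1/2$ and
$-1-3\nu<\alpha\le3/2$. This applies here, even for $N=2$. Finally,
$R_j^{N-1}\varphi(R_j)^2$ has a positive limit, and
$\int_0^\infty t^{1-\nu}J_\nu^3>0$ by \cite[10.22.74]{DLMF}.
\end{proof}

\begin{Rem}\label{rem:disc}
The sign of $\dot T_j(1)$ is in \cite{BGT} for $N\ge3$; see also \cite{MY} for
$j=1$. Let $p_0<2^*$ and $R=R_n(p_0)$. By Proposition~\ref{prop:trans},
$T_n(\gamma_0)<R$ for some $\gamma_0>1$, and this persists when $p$ or $R$ is
slightly decreased. Then $T_j=R$ has at least two roots for each $j\le n$, by
Lemma~\ref{lem:time}. Hence \cite[Theorem~1.1\,(iii)]{BGT} also holds for $N=2$.
\end{Rem}

\subsection{Properties of the solutions along the first branch}

We fix $\gamma\in(1,\gamma^*)$ and write $T=T_1(\gamma)$. On $(0,T)$, the
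functions $y<0$ and $\zeta:=f(u)/u'$ solve the quadratic system
\begin{equation}\label{quad}
y'=-y(\tau+\zeta+y),\qquad \zeta'=q-1+\zeta(\tau+\zeta+qy).
\end{equation}
Since $\zeta=-\tau-u''/u'$ and $u'''(T)=-\tau(T)u''(T)$, we have
\begin{equation}\label{zeta}
\zeta=-\frac Nr+O(r)\ \text{ at }0,\qquad
\zeta=\frac1{T-r}-\frac{\tau(T)}2+O(T-r)\ \text{ at }T.
\end{equation}
Observe that $A=r^{N-1}u'^2\dot\zeta$ and $B=-r^{N-1}u^2\dot y$. The positive
zeros of $B$ are simple, because $B=B'=0$ forces $w=w'=0$. Let $r_B$ be the first
zero of $B$ in $(0,T)$, and $r_B:=T$ if there is none. On $(0,r_B)$ we have
$B>0$, and we define
\[k:=-\frac{\dot\zeta}{\dot y}=\frac A{y^2B},\qquad \kappa:=\frac{q+1}2.\]
Differentiating \eqref{quad} with respect to $\gamma$ yields
\begin{equation}\label{ric}
k'=2\tau k+(3k-q)\zeta+k(q+2-k)y.
\end{equation}
By \eqref{AB}, $k$ is analytic in $(r,\gamma)$ up to $r=0$, with $k(0)=qN/(N+2)$.
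Thus $k(0)<\kappa$ if and only if $p<2^*$. Also by \eqref{AB},
\begin{equation}\label{pole}
r_B<T\quad\Longrightarrow\quad A(r_B)>0\ \text{ and }\ k(r)\to+\infty\text{ as }r\to r_B.
\end{equation}
With $\chi:=(\kappa+1)(\zeta+\kappa y)+2\kappa\tau$, equation \eqref{ric} reads
\begin{equation}\label{ric2}
(k-\kappa)'=\bigl(2\tau+3\zeta+(\kappa+1-k)y\bigr)(k-\kappa)+\chi.
\end{equation}
Several equations of this form will occur.

\begin{Lem}\label{lem:lin}
Let $v'=(2\tau+3\zeta+ay)v+c$ on $(0,r_0)\subset(0,T)$, where $a$ and $c$ are
continuous and $a$, $v$ are bounded near $0$.
\begin{enumerate}[(i)]
\item If $c>0$ on $(0,r_0)$, then $v>0$ on $(0,r_0)$.
\item If $r_0=T$ and, near $T$, $v$ and $c$ are positive and $a$ is bounded, then
$v\ge\delta(T-r)^{-3}$ near $T$ for some $\delta>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $r^{N-1}|u'|^3\exp(-\int_0^ray)\,v$ vanishes at $0$, and its
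derivative has the sign of $c$.
\end{proof}

The sign of $\chi$ is given by a generalized Pohozaev identity, of the kind used
in \cite{SW}.

\begin{Lem}\label{lem:chi}
If $p\ge2^*$, then $\chi>0$ on $(0,T)$. If $p<2^*$, there is $r_\chi\in(0,T)$ such
that $\chi<0$ on $(0,r_\chi)$ and $\chi>0$ on $(r_\chi,T)$.
\end{Lem}

\begin{proof}
Let $\beta:=(N-1)(p-2)/(p+2)$, so that $\beta<1$ if and only if $p<2^*$. From
\eqref{quad},
\[\chi'=\Bigl(\zeta-y-\frac\beta r\Bigr)\chi+c(r),\qquad
c(r):=(\kappa+1)(q-1)-\frac{2\kappa(N-1)(1-\beta)}{r^2}.\]
Hence the derivative of $r^{N-1+\beta}u|u'|\chi$ has the sign of $c$. This
function tends to $0$ at $0$ and has a positive limit at $T$. If $\beta\ge1$, it
increases. If $\beta<1$, it first decreases and then increases.
\end{proof}

\begin{Lem}\label{lem:tri}
One of the following alternatives holds.
\begin{enumerate}[(a)]
\item The lap $[0,T]$ is good and $\dot T>0$.
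\item We have $r_B=T$, $0<k<\kappa$ on $(0,T)$, and $\dot T=0$.
\item There is $r_1\in[0,r_B)$ such that $0<k<\kappa$ on $(0,r_1)$, $k>\kappa$ on
$(r_1,r_B)$, and $\chi>0$ on $(r_1,T)$.
\end{enumerate}
If $p\ge2^*$, then {\upshape(c)} holds.
\end{Lem}

\begin{proof}
If $p\ge2^*$, Lemma~\ref{lem:lin} applied to \eqref{ric2} gives (c) with $r_1=0$.
Let $p<2^*$. If $0<k<\kappa$ on $(0,r_B)$, then $r_B=T$ by \eqref{pole}, and
$A=ky^2B$ vanishes at $T$. This is (b). Otherwise, let $r_1<r_B$ be the first
point where $k\in\{0,\kappa\}$.

If $k(r_1)=\kappa$, then $\chi(r_1)=k'(r_1)\ge0$, and (c) follows from
Lemma~\ref{lem:chi} and \eqref{ric2}. If $k(r_1)=0$, then
$q\zeta(r_1)=-k'(r_1)\ge0$, so that $u(r_1)\le1$. By \eqref{uA}, $A<0$ on
$(r_1,r_B]$. Hence $r_B=T$ by \eqref{pole}, $B(T)>0$ by \eqref{AB}, and
$\dot T>0$ by \eqref{AT}.
\end{proof}

The next lemma is the central one.

\begin{Lem}\label{lem:convex}
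In case {\upshape(b)}, we have $\ddot T>0$.
\end{Lem}

\begin{proof}
On compact subsets of $[0,T)$, $k$ is defined for all nearby values of $\gamma$.
We differentiate \eqref{ric} and use $\dot\zeta=-k\dot y$ to obtain
\[\dot k'=\bigl(2\tau+3\zeta+(q+2-2k)y\bigr)\dot k+4k(\kappa-k)\dot y.\]
The last term is negative. By Lemma~\ref{lem:lin}, $\dot k\le-\delta(T-r)^{-3}$
near $T$. Both $y$ and $B$ have a simple zero at $T$, and $k$ is bounded. Letting
$r\to T$ in
\[\dot A=\dot k\,y^2B+k\,(2y\dot yB+y^2\dot B),\]
we find $\dot A(T)<0$. Since $\dot T=0$, differentiating \eqref{AT} gives
$\dot A(T)=-T^{N-1}f(u(T))^2\,\ddot T$.
\end{proof}

\begin{Lem}\label{lem:secant}
In cases {\upshape(b)} and {\upshape(c)}, we have $T<R_1$.
\end{Lem}

\begin{proof}
Suppose that $T\ge R_1$. On $(0,R_1)$, the function
$\zeta_0:=(q-1)\varphi/\varphi'$ solves $\zeta_0'=q-1+\zeta_0(\tau+\zeta_0)$ and
satisfies \eqref{zeta} with $R_1$ in place of $T$. We compare the slope $k$ of
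the tangent with the slope $\Phi:=(\zeta_0-\zeta)/y$ of the secant. The latter is
bounded near $0$ and solves
\[\Phi'=2\tau\Phi+(3\Phi-q)\zeta+\Phi(1+\Phi)y.\]
Therefore
\begin{align*}
(\Phi-k)'&=\bigl(2\tau+3\zeta+(1+\Phi+k)y\bigr)(\Phi-k)+2k(k-\kappa)y,\\
(\Phi-\kappa)'&=\bigl(2\tau+3\zeta+(1+\Phi+\kappa)y\bigr)(\Phi-\kappa)+\chi.
\end{align*}
Set $r_1:=T$ in case (b). By Lemma~\ref{lem:lin}\,(i), the first equation gives
$\Phi>k>0$ for $r<\min\{r_1,R_1\}$. The second one then gives $\Phi>\kappa$ for
$r_1<r<R_1$. If $T>R_1$, this is absurd, because $\zeta_0\to+\infty$ and thus
$\Phi\to-\infty$ at $R_1$. If $T=R_1$, then $\Phi$ is bounded by \eqref{zeta}.
This contradicts Lemma~\ref{lem:lin}\,(ii), applied to $\Phi-k$ in case (b) and
to $\Phi-\kappa$ in case (c).
\end{proof}

\subsection{Degeneracy and exact multiplicity}

It remains to exclude degenerate solutions in case (c), and this is where the
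dimension matters. Let $z\in(0,T)$ be the point where $u=1$. We adapt an idea
from the uniqueness proofs for the Brezis--Nirenberg problem \cite{Sri,AY94},
which is to combine a Pohozaev identity with the monotonicity of a quotient.

\begin{Lem}\label{lem:dirichlet}
If $N\le6$ and $p\le2^*$, then $A>0$ on $(0,z]$.
\end{Lem}

\begin{proof}
For $u>1$, set
\[h(u):=(u-1)f'(u)-f(u)=(q-1)u^q-qu^{q-1}+1>0,\qquad \mathcal H(u):=\int_1^uh.\]
We first find a smooth function $G$ on $[1,\infty)$ such that
\begin{equation}\label{G}
G''\le0,\qquad Gf'-G'f<2f,\qquad Gh\ge N\mathcal H\qquad\text{for }u>1.
\end{equation}
If $q\ge2$, we take $G=\frac2{q-1}(u-u^{2-q})$. It is concave, and
$Gf'-G'f=2u^{-q}f^2<2f$. The third inequality follows from $N\le2(q+1)/(q-1)$ and
from
\[(u-u^{2-q})h-(q+1)\mathcal H
=2u\bigl[\sinh\bigl((q-1)\log u\bigr)-(q-1)\sinh(\log u)\bigr]\ge0.\]
If $q<2$, we take $G=\frac6{q+1}(u-1)$. As $N\le6$, it is enough to check that
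$(q+1)f>3h$ and $(u-1)h\ge(q+1)\mathcal H$. All these functions vanish at $1$. By
the inequality of arithmetic and geometric means,
$M:=(2-q)u^{q-1}+(q-1)u^{q-2}\ge1$. Hence
\[\bigl((q+1)f-3h\bigr)'\ge2qM-q-1>0,\qquad
\bigl((u-1)h-(q+1)\mathcal H\bigr)'=q(M-1)\ge0,\]
and \eqref{G} is proved.

Let $\theta(\gamma)$ be the angle of $w$ at $z$, the initial angle being $\pi/2$.
It is continuous and tends to $\pi$ as $\gamma\to1$. Since $L(u-1)=h(u)>0$,
Sturm's theorem gives $\theta>\pi$. We claim that $\theta<2\pi$. Otherwise
$\theta=2\pi$ for some $\gamma$, which means that $w(z)=0$ and $w$ has exactly
one zero in $(0,z)$. The function $r^{N-1}(u'w-(u-1)w')$ then vanishes at $0$ and
at $z$, and its derivative is $r^{N-1}hw$. It is thus positive in between, and
$w/(u-1)$ decreases to the limit $-\sigma:=w'(z)/u'(z)<0$. Consequently,
$\tilde w:=w+\sigma(u-1)$ satisfies
\[\tilde w>0\text{ on }[0,z),\qquad \tilde w(z)=\tilde w'(z)=0,\qquad
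L\tilde w=\sigma h.\]
For $v:=ru'+G(u)$, we have $Lv=-2f+Gf'-G'f+G''u'^2<0$ on $(0,z)$. Integrating by
parts, we reach the contradiction
\[0>\int_0^z\tilde w\,Lv\;r^{N-1}\intd r=\sigma\int_0^zhv\,r^{N-1}\intd r
=\sigma\int_0^z(Gh-N\mathcal H)\,r^{N-1}\intd r\ge0.\]

So $w$ changes sign exactly once on $[0,z]$, and $w(z)<0$. By \eqref{AB}, $A$
first increases from $0$ and then decreases to $A(z)=(q-1)z^{N-1}u'(z)w(z)>0$.
\end{proof}

\begin{Lem}\label{lem:casec}
If $N\le6$ and $p\le2^*$, then $\dot T<0$ in case {\upshape(c)}.
\end{Lem}

\begin{proof}
We must show that $A(T)>0$. If $r_B=T$, then $k>\kappa$ near $T$, so $A(T)\ge0$.
Equality would give $B(T)=0$. Since this zero is simple, $A'=qy^2B'$ would then
imply $k\to q/3<\kappa$ at $T$, which is impossible.

If $r_B<T$, set $r_0:=\max\{r_B,z\}$. By (c), \eqref{pole} and
Lemma~\ref{lem:dirichlet}, $A>0$ on $(0,r_0]$. Suppose that $A$ has a first zero
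$r_A\in(r_0,T]$. At each zero of $B$ in $[r_B,r_A)$ we have $B'=A/y<0$, whence
$B<0$ on $(r_B,r_A)$. By \eqref{uA}, $u^{-q}A$ increases on $(r_0,r_A)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\,(ii) for $n=0$]
Let $N\le6$ and $p<2^*$. By Lemmas \ref{lem:tri}, \ref{lem:convex} and
\ref{lem:casec}, $\ddot T_1>0$ at every critical point of $T_1$ in
$(1,\gamma^*)$. Since $\dot T_1(1)<0$ and $T_1\to\infty$ at $\gamma^*$, there is
exactly one such point. Let $R_1^*<R_1$ be the corresponding value. The equation
$T_1=R$ has no root in $(1,\gamma^*)$ if $R<R_1^*$, one if
$R\in\{R_1^*,R_1\}$, and two if $R_1^*<R<R_1$. For $R\le R_1$, all non constant
radial solutions are decreasing by Lemma~\ref{lem:lap}\,(ii). The statement
follows by undoing the scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
(i) Here $R\ge R_1$. By Lemma~\ref{lem:secant}, each root $\gamma>1$ of $T_1=R$
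falls in case (a) only. So there is no root if $p\ge2^*$. If $p<2^*$, then
$\dot T_1>0$ at each root, so there is at most one. A root exists by
Proposition~\ref{prop:trans} and Lemma~\ref{lem:time}\,(iii).

(ii) The minimum of $T_1$ on $(1,\gamma^*)$ is non degenerate. Hence $R_1^*$ is
differentiable in $q$, and its derivative is the value of $\partial_qT_1$ at the
minimum point, where (b) holds. There, $B(T)=w'(T)=0$, and $w(T)<0$ because
$B'(T)<0$. The function $\xi:=\partial_qu$ solves $L\xi=-u^q\log u$, so that
\[(q-1)T^{N-1}w(T)\xi'(T)=-\int_0^TB'\log u\intd r=\int_0^TBy\intd r<0.\]
Thus $\partial_qT_1=-\xi'(T)/u''(T)<0$, and $R_1^*$ is a decreasing function of
$p$. At $p=p_2$ we have $R_1^*<R_1=R$. For $p$ close to $2$, all solutions are
constant \cite[Theorem~2.3]{BGT}, so $R_1^*>R$. We define $\bar p$ by
$R_1^*(\bar p)=R$ and conclude with the previous proof.

(iii) By Lemmas \ref{lem:tri} and \ref{lem:casec}, $\dot T_1<0$ on $(1,\infty)$.
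Since $R\le R_1$, Lemma~\ref{lem:lap}\,(ii) excludes all other types.
\end{proof}

\section{Small diffusion}\label{sec:small}

We now assume $p<2^*$ and consider large balls, or equivalently a small diffusion
coefficient. This requires estimates on $\dot T_j$ which are uniform in $j$.

\subsection{The lap map}

The map $\rho(\alpha):=\sign(\alpha-1)\sqrt{2F(\alpha)}$ is an analytic
diffeomorphism from $(0,\bar u)$ onto $(-\bar\rho,\bar\rho)$, where
$\bar\rho:=\sqrt{2F(0)}$. We set
\[\rho_j:=\rho(u(T_j)),\qquad s_j:=1/T_j.\]
Since $E$ decreases, so does $|\rho_j|$.

\begin{Lem}\label{lem:map}
For each $\rho^\sharp<\bar\rho$, there are $s_0>0$ and positive analytic
functions $\ell(\rho,s)$, $K(\rho,s)$ on $\{|\rho|\le\rho^\sharp,\ |s|\le s_0\}$
such that
\begin{equation}\label{map}
T_{j+1}=T_j+\ell(\rho_j,s_j),\qquad \rho_{j+1}=-\rho_jK(\rho_j,s_j)
\end{equation}
whenever $(\rho_j,s_j)$ lies in this set. Moreover, for some $c,\ell_2>0$,
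\begin{gather}
K(\rho,0)=1,\qquad K_s<0,\qquad K_s(0,0)=-(N-1)\ell_0/2,\label{K}\\
\rho\,\ell_\rho(\rho,0)\ge c\rho^2,\qquad
\ell=\ell_0+\ell_2\rho^2+O(|\rho|^3+|\rho s|+|s|^2).\label{ell}
\end{gather}
\end{Lem}

\begin{proof}
For $\rho=\rho(\alpha)$, let $v(t)$ solve
\[v''+\frac{(N-1)s}{1+st}\,v'+f(v)=0,\qquad v(0)=\alpha,\quad v'(0)=0.\]
For $s=0$, $v$ is periodic. For small $s$, we let $\ell$ be the first positive
zero of the analytic function $v'/\rho$, and we set $K:=-\rho(v(\ell))/\rho$.
These functions are analytic and \eqref{map} holds. The energy identity
\[\rho^2(1-K^2)=2(N-1)s\int_0^\ell\frac{v'^2}{1+st}\intd t\]
gives \eqref{K}, because $v'/\rho=-\sin(\pi t/\ell_0)$ at $(\rho,s)=(0,0)$.

By reversibility, $\ell(\cdot,0)$ is even. Its monotonicity is known
\cite{MY,BDL}, and the form we need follows from \eqref{S} and \eqref{AT} with
$N=1$. Indeed, for $s=0$ and $\alpha<1$, they give
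\[-v(\ell)^{-2m}f(v(\ell))^2\,\partial_\alpha\ell
=2m(1+m)\int_0^\ell v^{-2m}y^3B\intd t.\]
The right-hand side is positive by Lemma~\ref{lem:lap}\,(i). As $\alpha\to1$,
both $y/(1-\alpha)$ and $B$ tend to $\sqrt{q-1}\sin(\pi t/\ell_0)$, so it is
comparable to $(1-\alpha)^3$. This proves the first part of \eqref{ell}. The
second part follows, since $\ell(0,1/R_j)=R_{j+1}-R_j$ and \eqref{mcmahon} give
$\ell_s(0,0)=0$.
\end{proof}

For $\gamma\ne1$, we set $\epsilon:=\sign(\gamma-1)$ and
\[P_j:=\epsilon\,\dot T_j,\qquad
Q_j:=\epsilon\,\frac{\dot\rho_j}{\rho_j}=\epsilon\,\frac{f(u)w}{2F(u)}\Big|_{r=T_j},\]
where $w=\dot u$. By \eqref{Tdot}, $P_j$ and $Q_j$ have the signs of
$(-1)^jw'(T_j)$ and $(-1)^jw(T_j)$ respectively.

\subsection{The ends of the branches}

\begin{Prop}\label{prop:ends}
There are $0<\gamma_-<1<\gamma_+<\gamma^*$ such that, for all $j\ge1$,
$\dot T_j<0$ on $(0,\gamma_-]$ and $\dot T_j>0$ on $[\gamma_+,\gamma^*)$.
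\end{Prop}

\begin{proof}
\emph{Step 1. There are $\rho^\sharp\in(0,\bar\rho)$ and $a_0>0$ such that
$[T_j,T_{j+1}]$ is good whenever $T_j\ge a_0$ and $|\rho_j|>\rho^\sharp$.}

By Lemma~\ref{lem:lap}\,(i), only decreasing laps need attention. Consider first
the limit problem, in which $N=1$, $u$ is the homoclinic solution with
$u(0)=\bar u$, and $w(0)=1$, $w'(0)=0$. At a first positive zero of $B$,
\eqref{S} would give $S<0$ and \eqref{AB} would give $S\ge0$. So $B>0$, $w/u$
decreases, and $w$ is bounded above. If $w$ were bounded, $w''$ and $w'$ would be
too, and the nonzero constant $wu''-w'u'$ would tend to $0$. Hence $w$ is
unbounded below, and there is $t_1$ at which $w$, $w'$ and $f'(u)$ are all
negative.

Now let $[a,b]$ be a lap with $a$ large and $u(a)$ close to $\bar u$, and let
$w(a)=1$, $w'(a)=0$. By continuous dependence, and since $B'(0)>0$ in the limit
problem, we have $b>a+t_1$ and $B>0$ on $(a,a+t_1]$, and $w$, $w'$, $f'(u)$ are
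negative at $a+t_1$. On $[a+t_1,b]$, $f'(u)$ stays negative. Therefore so do $w$
and $w'$, and $B>0$.

\emph{Step 2.} Let $\gamma$ be close to $0$ or to $\gamma^*$. By
Lemma~\ref{lem:time}\,(iii), $T_1$ is large and $|\rho_1|>\rho^\sharp$. The first
lap is good, by Lemma~\ref{lem:lap}\,(i) if $\gamma<1$ and by
Lemma~\ref{lem:secant} if $\gamma>1$. Let $J$ be the first index with
$|\rho_J|\le\rho^\sharp$. Step 1 and Lemma~\ref{lem:lap}\,(iii) give $P_j,Q_j>0$
for all $j\le J$, so we may assume that $J$ is finite. By \eqref{loss},
$|\rho_J|\ge\rho^\sharp/2$.

For $j\ge J$, we differentiate \eqref{map} and get
\begin{align*}
P_{j+1}&=(1-s_j^2\ell_s)P_j+\rho_j\ell_\rho\,Q_j,\\
Q_{j+1}&=-s_j^2(K_s/K)P_j+(1+\rho_jK_\rho/K)Q_j.
\end{align*}
By Lemma~\ref{lem:map}, $K_\rho=O(s)$ and
$\rho\ell_\rho\ge c\rho^2-C|\rho|s$. Let $d,d'\in[0,1]$, and suppose that $Q_j>0$
and $P_j\ge dQ_j$. Then $Q_{j+1}>0$, and Young's inequality yields
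\begin{equation}\label{cone}
P_{j+1}-d'Q_{j+1}\ge\bigl(d-d'+\tfrac c2\rho_j^2-C_1s_j^2\bigr)Q_j,
\end{equation}
with $c$ and $C_1$ independent of $j$ and $\gamma$. Set
$d_0:=\min\{1,c(\rho^\sharp)^2/16\}$. Since $\ell$ is bounded away from $0$,
$C_1\sum_{j\ge J}s_j^2\le C/T_1<d_0$ once $T_1$ is large. Then \eqref{cone} with
$j=J$ and $d=0$ gives $P_{J+1}\ge d_0Q_{J+1}$. By induction,
\[P_j\ge\Bigl(d_0-C_1\sum_{J<i<j}s_i^2\Bigr)Q_j>0\qquad\text{for all }j>J.\qedhere\]
\end{proof}

\subsection{The high branches}

On the remaining interval $I:=[\gamma_-,\gamma_+]$, we use analyticity.

\begin{Prop}\label{prop:high}
There are an index $J$ and a connected complex neighbourhood $\mathcal O$ of $I$
to which $T_j$ and $\rho_j$ extend holomorphically for all $j\ge J$. The sequences
\[j^{N-1}\rho_j^2\qquad\text{and}\qquad
\Xi_j:=T_j-R_j-\ell_2\sum_{J\le i<j}\rho_i^2\]
converge uniformly on $\mathcal O$. The limit $\mathcal I$ of the first one is
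$\rho_J^2$ times a holomorphic function without zeros.
\end{Prop}

\begin{proof}
For fixed $\gamma\in I$, Lemma~\ref{lem:map} gives $T_j\le Cj$ and
$K(\rho_j,s_j)\le1-c/j$ for large $j$, so $\rho_j\to0$. By Dini's theorem,
$\rho_j$ and $s_j$ tend to $0$ uniformly on $I$.

Choose $\delta>0$ so small that $\ell$ and $K$ are holomorphic for complex
$|\rho|,|s|\le\delta$, with $K\neq0$ and $|\ell-\ell_0|\le\ell_0/4$. By
\eqref{K}, we may also assume that $|K|\le1-c|s|$ when $|\arg s|<\pi/4$. The set
\[\{(T,\rho):\operatorname{Re}T>1/\delta,\ |\arg T|<\pi/4,\ |\rho|<\delta\}\]
is then invariant under \eqref{map}. For $J$ large and $\mathcal O$ thin,
$(T_J,\rho_J)$ extends to a bounded holomorphic map from $\mathcal O$ into this
set, and \eqref{map} extends the subsequent terms.

The following estimates are uniform on $\mathcal O$. First, $|T_j|$ is comparable
to $j$, whence $\rho_j=O(j^{-\eta})$ for some $\eta\in(0,1)$. It follows that
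$T_j=\ell_0j+O(j^{1-\eta})$ and, by \eqref{K}, that
\[K(\rho_j,s_j)=1-\frac{N-1}{2j}+O(j^{-1-\eta}).\]
Taking the product over $j$ proves the claims on $\mathcal I$. In particular,
$\rho_j=O(j^{-1/2})$, so \eqref{ell} and \eqref{mcmahon} give
$\Xi_{j+1}-\Xi_j=O(j^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\,(i) for $N\ge3$]
We have $R_n<R\le R_{n+1}$. The lower bound is that of \cite{BGT}. Since
$N\ge3$, the series $\sum\rho_j^2$ converges uniformly on $\mathcal O$, and so
does the sequence $T_j-R_j$. Its limit is not constant, by
Proposition~\ref{prop:trans}. By Hurwitz's theorem, the number of zeros of
$\dot T_j$ in $I$ stays bounded as $j\to\infty$. It is also finite for each $j$,
as $T_j$ is analytic and not constant. In view of Proposition~\ref{prop:ends},
the number of roots of $T_j=R$ is bounded independently of $j$ and $R$.

Let $M$ be a bound for all the $|T_j-R_j|$ on $I$. By
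Proposition~\ref{prop:ends}, $T_j=R$ has no root if $R_j>R+M$. If $R_j<R-M$, it
has exactly two roots, which are simple and lie on either side of $1$. By
\eqref{mcmahon}, the number of remaining indices is bounded independently of $R$.
\end{proof}

\subsection{Exact multiplicity in the disc}

If $N=2$, the series $\sum\rho_j^2$ diverges and the shape of $T_j$ is dictated
by $\mathcal I$. To prove that $\mathcal I$ is monotone on each side of $1$, we
use the quotient $F/f$, a device familiar from the uniqueness theory of Erbe and
Tang \cite{ET}.

\begin{Lem}\label{lem:disc}
If $N=2$ and $\gamma\ne1$, then $Q_j>0$ and $Q_j+s_jP_j>0$ for all $j\ge1$.
\end{Lem}

\begin{proof}
The function $g:=F/f$ is analytic on $(0,\infty)$, with $g'(1)=1/2$ and
$g'=1-Ff'/f^2$. We claim that $g'>0$. For $u<1$, we have $f^2>2Ff'$, because
$(f^2-2Ff')'=-2Ff''<0$. For $u>1$ and $t:=u^{q-1}$, we have
$f'^2=(qt-1)^2>q(t-1)(q-1)t=ff''$. Hence $f^2/f'-F$ increases from $0$. In both
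cases $f^2>Ff'$, as claimed.

Let $e:=\dot E=u'w'+f(u)w$, and define
\[X:=re+u'w,\qquad Y:=r^2e+2rg(u)w',\qquad D:=u'^2+2F(u)+2g(u)u'/r.\]
Since $e'=-2u'w'/r$, differentiation gives
\[X'=-u'w/r,\qquad Y'=2rg'(u)e,\qquad (r^2D)'=2r\bigl(F(u)+g'(u)u'^2\bigr).\]
In particular $D>0$. From the definitions,
\[rDw=(ru'+2g)X-u'Y,\qquad r^2De=2rFX+u'^2Y.\]
Thus $(X,Y)$ solves a linear system whose off-diagonal coefficients,
$u'^2/(r^2D)$ and $4g'F/D$, are nonnegative. As $r\to0$, we have
$X\sim rf(\gamma)/2$ and $Y\sim r^2g'(\gamma)f(\gamma)$. Hence $\epsilon X$ and
$\epsilon Y$ are positive for all $r>0$. At $r=T_j$, they are equal to
$T_j\rho_j^2Q_j$ and $T_j^2\rho_j^2(Q_j+s_jP_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} for $N=2$]
Fix $\gamma\in I\setminus\{1\}$ and set
\[Z_j:=\epsilon\,\partial_\gamma\log(T_j\rho_j^2)=2Q_j+s_jP_j.\]
By Lemma~\ref{lem:disc}, $0<Q_j<Z_j$ and $|s_jP_j|<Z_j$. For large $j$, the
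increment of $\log(T_j\rho_j^2)$ is $\Lambda(\rho_j,s_j)$, where
$\Lambda:=2\log K+\log(1+s\ell)$. By \eqref{K}, $\Lambda(\rho,0)=0$ and
$\Lambda_s(0,0)=0$. Therefore
\[Z_{j+1}-Z_j=\rho_j\Lambda_\rho Q_j-s_j^2\Lambda_sP_j=O(j^{-3/2})\,Z_j,\]
and $Z_j$ has a positive limit. Since $T_j\rho_j^2\to\ell_0\mathcal I$ uniformly
on $\mathcal O$, this limit is $\epsilon\,\dot{\mathcal I}/\mathcal I$. At
$\gamma=1$, $\rho_J$ has a simple zero, because $\varphi(R_J)\ne0$. So $1$ is the
only zero of $\dot{\mathcal I}$ in $I$, and it is simple.

By Proposition~\ref{prop:high}, $\dot T_j/\log j\to\ell_2\dot{\mathcal I}$ in
$C^1(I)$. Together with Proposition~\ref{prop:ends}, this shows that, for large
$j$, $T_j$ has a single critical point $\gamma_j$ in $(0,\gamma^*)$, and that
$\gamma_j\to1$. By Proposition~\ref{prop:trans}, $\gamma_j>1$ and
$R_j^*:=T_j(\gamma_j)<R_j$. On the other hand,
$R_j^*-R_j\ge\Xi_j(\gamma_j)\to0$, since $\Xi_j(1)=0$. We fix $j_0$ such that
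these properties hold, and $R_j^*>R_{j-1}$, for all $j\ge j_0$.

Let $R_n<R\le R_{n+1}$, with $n\ge j_0$ so large that $R_n>\max_IT_j$ for all
$j<j_0$. For $j\le n$, the equation $T_j=R$ has exactly two roots, which are
simple and lie on either side of $1$. For $j\ge n+2$, it has none. For $j=n+1$,
the number of roots other than $1$ is $0$ if $R<R_{n+1}^*$, is $1$ if
$R\in\{R^*_{n+1},R_{n+1}\}$, and is $2$ in between. This proves (ii), and also
(i) for large $n$. For the finitely many other values of $n$, only finitely many
indices $j$ contribute, and each $T_j$ has finitely many critical points. So (i)
holds for all $n$.
\end{proof}

\section{The critical exponent in high dimensions}\label{sec:crit}

In this section, $N\ge7$, $p=2^*$ and $\nu:=(N-2)/2>2$. The Emden--Fowler change
of variables $W(t)=e^{\nu t}u(e^t)$ turns \eqref{ode} into
\begin{equation}\label{EF}
W''=(\nu^2+e^{2t})W-W^q.
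\end{equation}
We set
\[H_0:=\tfrac12W'^2-\tfrac12\nu^2W^2+\tfrac1pW^p,\qquad
H:=H_0-\tfrac12e^{2t}W^2,\]
so that $H_0'=e^{2t}WW'$ and $H'=-e^{2t}W^2$. Without the term $e^{2t}W$, the
positive solutions with $H_0=0$ are the translates of the bubble
$W_0(t)=(\nu(\nu+1))^{\nu/2}(\cosh t)^{-\nu}$. We first show that the number of
bubbles in $u(\cdot,\gamma)$ tends to infinity with $\gamma$. Chen and Lin
\cite{CL} found a similar behaviour for the scalar curvature equation.

\begin{Lem}\label{lem:tower}
Let $\gamma_n\to\infty$ and let $W_n$ correspond to $u(\cdot,\gamma_n)$. For each
$i\ge1$, there is a sequence $t_n^i\to-\infty$ such that
$W_n(t_n^i+\cdot)\to W_0$ in $C^1_{\mathrm{loc}}$ and
$t_n^{i+1}-t_n^i\to+\infty$.
\end{Lem}

\begin{proof}
Since $H(-\infty)=0$, we have $H<0$. For $t\le0$, $W_n$ and $W_n'$ are therefore
uniformly bounded, and $|H|\le Ce^{2t}$. The first sequence exists because
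$\gamma^{-1}u(\gamma^{-1/\nu}r,\gamma)$ converges to
$(1+r^2/(N(N-2)))^{-\nu}$.

Suppose that $t_n=t_n^i$ has been found. Integrating $H'$ over $[t_n-1,t_n]$
gives $H\le-ce^{2t_n}$ for $t\ge t_n$. Consequently
\begin{equation}\label{neck}
W_n\ge c'e^{t_n}\qquad\text{on }[t_n,0].
\end{equation}
Choose $\delta\in(0,W_0(0))$ and $\omega>2$ with $\omega^2\le\nu^2-\delta^{q-1}$,
and let $t_\delta>0$ be such that $W_0(t_\delta)=\delta$. Let $[a_n,b_n]$ be the
largest interval in $(-\infty,0]$ which starts at $a_n:=t_n+t_\delta+1$ and on
which $W_n\le\delta$. Its length tends to infinity. On it, $W_n''\ge\omega^2W_n$,
so that $W_n\le\delta/\cosh(\omega(b_n-a_n)/2)$ at the midpoint. Comparing with
\eqref{neck}, we obtain
\[b_n\le(1-2/\omega)\,t_n+C\to-\infty.\]
Hence $W_n(b_n)=\delta$, $W_n'(b_n)\ge0$, and $H_0\to0$ at $b_n$. By continuous
dependence, we can take $t_n^{i+1}:=b_n+t_\delta$.
\end{proof}

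We now count intersections with a singular solution, as Miyamoto \cite{Miy} did
in the supercritical case. At the critical exponent, an open set of singular
solutions is available, and this produces an interval of radii.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
In the half-plane $W>0$, the function $H_0$ has a strict negative minimum at
$(W,W')=(\nu^\nu,0)$. Let $\mathcal D$ be a small compact sublevel set around
this point, on which $H_0<0$, $0<W<W_0(0)$ and $W'<\nu W$. In $\mathcal D$, we
have $|H_0'|\le Ce^{2t}$. So there are $t_0$ and a nonempty open set
$\mathcal D'\subset\mathcal D$ such that the solutions of \eqref{EF} with data in
$\mathcal D'$ at $t_0$ stay in $\mathcal D$ for all $t\le t_0$. They remain
positive for $t\ge t_0$, because $H<0$. Let $V$ be one of the corresponding
solutions of \eqref{ode}. Then $V'<0$ on $(0,e^{t_0}]$, and $V\to+\infty$,
$V'\to-\infty$ as $r\to0$. Let $R_V\le+\infty$ be the first zero of $V'$.

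We claim that $T_1(\gamma)=R_V$ for arbitrarily large values of $\gamma$. Suppose
that $T_1(\gamma)\ne R_V$ for all $\gamma\ge\gamma_0$, and set
$b(\gamma):=\min\{T_1(\gamma),R_V\}$. Let $\theta(r,\gamma)$ be the angle of
$u-V$, chosen in $(-\pi/2,0)$ for small $r$. It is continuous in both variables.
At $r=b(\gamma)$, exactly one of $u'$ and $V'$ vanishes, so $\cos\theta\ne0$.
Hence $\theta(b(\gamma),\gamma)$ is bounded for $\gamma\ge\gamma_0$, and so is
the number of zeros of $u-V$ in $(0,b(\gamma))$. However, by the choice of
$\mathcal D$, each bubble in Lemma~\ref{lem:tower} produces a zero of
$u(\cdot,\gamma_n)-V$ at a radius comparable to $e^{t_n^i}$. These radii tend to
$0$. They lie below $T_1$ for large $n$, since $u=V>\bar u$ there. This
contradiction proves the claim.

By Theorem~\ref{thm:first}\,(i), it follows that $R_V<R_1$. Since $\mathcal D'$
is open and $V''(R_V)\ne0$, the solution of \eqref{ode} with data $(V(R_V),0)$ at
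a radius close to $R_V$ belongs to the same family, and that radius is its first
critical point. So there are $R'<R''<R_1$ such that $T_1$ takes both values $R'$
and $R''$ at arbitrarily large $\gamma$. For $R\in(R',R'')$, the function $T_1-R$
changes sign infinitely often, which proves (i). Any finite number of these sign
changes persists for $p$ close to $2^*$, which proves (ii).
\end{proof}

\section{Open questions}\label{sec:open}

Let $N\le6$ and $p<2^*$. Does every $T_j$ have a single critical point in
$(1,\gamma^*)$? We have proved this for $j=1$, and for large $j$ when $N=2$. In
the other cases, we only know that the number of critical points is bounded
independently of $j$. The proof of Lemma~\ref{lem:convex} does not extend as it
stands, because $\zeta$ is singular at the interior critical points of $u$.

For $N\ge7$, Lemmas \ref{lem:tri}--\ref{lem:secant} remain valid, and only
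Lemma~\ref{lem:dirichlet} is missing. It would be interesting to find the range
of exponents for which the first branch still turns exactly once.

\end{document}
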